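\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\con}{\leftrightarrow}

\begin{document}

\title{Analyticity and threshold scaling of the crossing probability on hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the probability $R_l(p)$ that bond percolation joins two opposite boundary intervals of a hyperbolic lattice of $l$ levels, which was studied numerically by Gu and Ziff. For every regular hyperbolic lattice $\{n,m\}$ we prove that $R_l$ converges uniformly, together with its slope, to a curve $R$. This curve is zero up to the lower threshold $p_c$, equals one from the upper threshold $p_u$ on, and is real-analytic and strictly increasing in between. It meets zero and one quadratically. Just above $p_c$, $R_l$ is of order $(p-p_c+1/l)^2$ and its slope is of order $p-p_c+1/l$. The finite-size error is at most $Cl^{-2}e^{-csl}$, where $s$ is the distance from $p$ to the nearer threshold, and it is of order $l^{-2}$ at the thresholds. Consequences are drawn for the duality point and for estimates of the thresholds.
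\end{abstract}

\maketitle

\section{Introduction}

The regular hyperbolic lattice $\{n,m\}$ is the tiling of the hyperbolic plane by regular $n$-gons with $m$ at each vertex, where $(n-2)(m-2)>4$. Any finite piece of it has a positive fraction of its sites on the boundary, and this changes the nature of its phase transitions. Bond percolation has two thresholds \cite{Lalley98,BS}. Infinite clusters appear at $p_c$, infinitely many of them coexist for $p_c<p<p_u$, and from $p_u$ on there is only one. (The lower threshold is called $p_l$ in Ref.~\cite{GZ}. Here $l$ always denotes the size of the system.)

Much is known about individual clusters. Lalley \cite{Lalley01} described their limit sets on the ideal boundary. The critical exponents at $p_c$ take their mean-field values \cite{Schonmann,H19}, and Hutchcroft \cite{H20,H22} found the near-critical tails of the cluster radius and volume. Hermon and Hutchcroft \cite{HH} showed that finite supercritical clusters have an exponential tail, so that the percolation probability is analytic above $p_c$. The thresholds have been bounded rigorously \cite{DZ,MM}, and Mertens and Moore \cite{MM} have measured them to six or more digits.

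Less is known about the crossing probability. On a Euclidean lattice it tends to a step function of $p$, with a nontrivial value only at the threshold \cite{Cardy}. Gu and Ziff \cite{GZ} simulated it on four hyperbolic lattices and found that it appears to approach a continuous curve of finite maximum slope, which rises from zero to one across the intermediate region. Lopez and Schwarz \cite{LS} saw the same behavior in related models. Reference~\cite{GZ} left open how the curve meets zero and one, noting that the contact looks tangential, and asked for a theory of the finite-size corrections. To our knowledge these properties have so far had only numerical support.

In this paper we prove them for all lattices $\{n,m\}$, and go further. We show that the limiting curve is real-analytic between the thresholds, that the contact at both ends is exactly quadratic, and that the finite-size error decays exponentially in $l$ except at the thresholds, where it is of order $l^{-2}$. The precise statements are Theorems~\ref{T1} and \ref{T2}.

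The closest earlier results are the analyticity theorem of Ref.~\cite{HH}, which treats functions of one finite cluster, and the arm estimates of Refs.~\cite{H20,H22}. The latter give the order of $R_l$ near $p_c$ fairly directly, once the arms are confined to sectors. Analyticity and the bounds on the slope need further arguments, because in the infinite lattice neither a crossing nor its absence can be certified by finitely many bonds. Our main observation is that the crossing is nevertheless a function of the bonds near four rays and of the \emph{finite} clusters attached to them, provided that one uses ordinary clusters in two of the sectors and dual clusters in the other two.

Section~II defines the problem and collects the tools, Sec.~III states and proves the results, and Sec.~IV compares them with the simulations.

\section{Method}

Let $G$ be the lattice $\{n,m\}$ and $G^*$ its dual $\{m,n\}$, drawn with its sites at the centers of the faces of $G$. Each bond is open with probability $p$, and a dual bond is open when the bond that it crosses is closed. We use the hyperbolic distance $d$ of curvature $-1$, which is comparable to the graph distance. Fix any point $o$, write $|x|=d(o,x)$, and let $B(r)$ be the ball of radius $r$ about $o$. Let $h$ be the largest diameter of a face of $G$ or $G^*$, and let $\Delta=\max(n,m)$.

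The faces containing $o$ have level 1, and the new faces touching a face of level $l$ have level $l+1$. Let $D_l$ be the union of the faces of level at most $l$, and let $H$ be the graph of its sites and bonds. When $o$ is the center of a face, these are the systems of Ref.~\cite{GZ}.

\begin{lemma}\label{Lstar}
The boundary of $D_l$ is a simple cycle, and every ray from $o$ meets it exactly once.
\end{lemma}

\begin{proof}
We use the standard folding argument for reflection groups. Let a boundary bond separate an inner face $F$ from an outer face $F'$. Reflection in the line of this bond is a symmetry of the tiling that exchanges $F$ and $F'$. Suppose that $o$ lies in the closed half-plane containing $F'$, and fold the plane onto that half-plane. The folding fixes $o$ and maps each face into a face. It therefore turns a chain of touching faces from $o$ to $F$ into a chain of the same length from $o$ to $F'$. This is impossible, since $F'$ has the higher level.

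So $o$ is strictly on the inner side of every boundary bond, and the polar angle increases strictly along each of them. The whole boundary winds once around $o$, so it is a single cycle on which the angle increases by $2\pi$.
\end{proof}

Four rays from $o$ divide the plane into closed sectors $\Sigma_1,\dots,\Sigma_4$, in cyclic order, each of angle at least $\eta>0$. Let $I_1$ and $I_3$ be the sets of boundary sites in $\Sigma_1$ and $\Sigma_3$. The crossing event $\cC_l$ is that an open path of $H$ joins $I_1$ to $I_3$, and $R_l(p)=\PP_p(\cC_l)$.

The letters $c,C$ denote positive constants that may change from line to line. They depend only on the lattice, $o$, $\eta$, and the range of $p$ when one is specified. We write $f\asymp g$ for $cg\le f\le Cg$, and we always take $l\ge C$. Four equal intervals correspond to $\eta=\pi/2$. Since the constants do not depend on the rays, one may also choose rays that vary with $l$ so as to equalize the numbers of sites; the function $R$ below is then taken for those rays. For a face-centered system with $n\ge5$, each such interval contains a whole wedge between adjacent mirror lines, so $\eta=\pi/n$ will do.

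To form the dual problem, discard the boundary bonds with both ends in $I_1$ or both in $I_3$, and let $H^*$ consist of the duals of the other bonds of $H$. For $j=2,4$, let $I_j$ be the set of centers of the outer faces adjacent to boundary bonds that meet the interior of $\Sigma_j$. By planar duality, $\cC_l$ fails exactly when the event $\cC_l^*$ occurs that an open path of $H^*$ joins $I_2$ to $I_4$. Thus the dual crossing probability satisfies
\begin{equation}\label{dual}
R_l^*(1-p)=1-R_l(p).
\end{equation}

Let $X_j$ be the set of sites within distance $3h$ of the two rays bounding $\Sigma_j$, and let $V_j$ be the set of the other sites in $\Sigma_j$. Here we take sites of $G$ for odd $j$ and sites of $G^*$ for even $j$. There are constants $a,b>0$ such that the following hold for $j=1,3$.

(a) $H\subset B(bl)$. Each site in $B(al)$ belongs to $H$ with all its bonds, and is not in $I_1\cup I_3$.

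(b) The set $V_j\cup X_j$ contains $I_j$ and all neighbors of $V_j$. The set $V_1$ is disjoint from $V_3\cup X_3$, and $V_3$ from $V_1\cup X_1$.

(c) A site of $H$ in $V_j\setminus I_j$ has all its bonds in $H$.

(d) Any ball of radius $r$ contains at most $C(r+1)$ sites within $5h$ of the rays, and $X_j\cap B(r)$ lies in a connected set of at most $C(r+1)$ sites. For $x\in X_1$ and $y\in X_3$ we have $d(x,y)\ge|x|+|y|-C$.

Property (a) holds because faces have bounded size and disjoint faces are a definite distance apart. Properties (b) and (c) follow from the definitions, and the last inequality in (d) is the hyperbolic law of cosines. The same four properties hold for $G^*$ and $H^*$ with $j=2,4$. For (c), note that a site of $H^*$ in $V_2\setminus I_2$ is the center of a face of $D_l$ lying inside $\Sigma_2$. Hence each argument below has a dual version, in which $G,H,1,3,p$ are replaced by $G^*,H^*,2,4,1-p$.

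We use the Harris, BK and Reimer inequalities and Russo's formula \cite{Grimmett,Reimer}, and write $\circ$ for disjoint occurrence. We also use the following published results, valid on both $G$ and $G^*$. Here $\tau(x,y)=\PP_p(x\con y)$, $K$ is the open cluster of a given site, $\rad K$ is its largest distance from that site, $\theta=\PP_p(|K|=\infty)$, and $\eps=p-p_c$.

(K1) $0<p_c<p_u<1$, and $p_u(G)=1-p_c(G^*)$ \cite{BS}.

(K2) For $p<p_u$, $\tau(x,y)\le Ce^{-cd(x,y)}$ (Ref.~\cite{Schonmann}; see also Sec.~2 of Ref.~\cite{H20}). By monotonicity this is uniform for $p\le p_1<p_u$.

(K3) For each $p>p_c$, $\PP_p(k\le|K|<\infty)\le Ce^{-ck}$ (Theorem~1.1 of Ref.~\cite{HH}).

(K4) The matrix $\tau$ is a bounded operator on $\ell^2$ for some $p>p_c$. Moreover, $\theta=0$ for $\eps\le0$, and $\theta\asymp\eps$ for $\eps>0$ \cite{H19}. By Theorems~1.1 and 1.2 of Ref.~\cite{H22}, there is $\delta>0$ such that, for $|\eps|\le\delta$ and $k,r\ge1$,
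\begin{gather}
\PP_p(k\le|K|<\infty)\le Ck^{-1/2}e^{-c\eps^2k},\label{vol}\\
\frac{c}{r}e^{-C|\eps|r}\le\PP_p(r\le\rad K<\infty)\le\frac{C}{r}e^{-c|\eps|r}.\label{radius}
\end{gather}
We take $\delta$ so small that $p_c+\delta<p_u$ and $\tau$ is bounded on $\ell^2$ at $p_c+\delta$. We will decrease $\delta$ finitely many times.

(K5) Let $p\le p_c+\delta$ and let $\Gamma$ be any subgraph. The probability that two given sites are connected in $\Gamma$, but only by open paths of at least $k$ bonds, is at most $Ce^{-ck}$. This is Proposition~3.2 of Ref.~\cite{H20}. Its constants depend only on an upper bound for the operator norm of $\tau$, and that norm decreases on passing to a subgraph.

(K6) For $p\ge p_c$ and any finite set $U$ containing a site $u$,
\begin{equation}\label{DCT}
p\sum_{vw:\,v\in U,\,w\notin U}\PP_p(u\con v\text{ in }U)\ge1,
\end{equation}
where the sum is over bonds \cite{DCT}.

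We will cut a crossing into three pieces. On $\cC_l$, let $\gamma$ be a shortest open path of $H$ from $I_1$ to $I_3$, with ties broken by a fixed rule. Let $x$ be its first site outside $V_1$ and $y$ its last site outside $V_3$. By (b), $x\in X_1$, $y\in X_3$, and $y$ does not come before $x$. These two sites split $\gamma$ into $\gamma_1,\gamma_2,\gamma_3$.

Let $\cA_x$ be the event that $x$ is joined to $I_1$ by an open path of $H$ whose other sites lie in $V_1$. Define $\cB_y$ likewise with $I_3$ and $V_3$, and call the probabilities $\alpha_x$ and $\beta_y$. The BK inequality gives
\begin{equation}\label{cut}
R_l\le\sum_{x\in X_1,\,y\in X_3}\alpha_x\,\tau(x,y)\,\beta_y .
\end{equation}
Let $\cF_r$ be the event that some $x\in X_1$ and $y\in X_3$ with $|x|+|y|\ge r$ are connected in $G$. By (d) and (K2), uniformly for $p\le p_1<p_u$,
\begin{equation}\label{far}
\PP_p(\cF_r)\le\sum_{\substack{x\in X_1,\,y\in X_3\\|x|+|y|\ge r}}Ce^{-cd(x,y)}\le Ce^{-cr}.
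\end{equation}

Finally, we need to control finite clusters attached to a set. If $\sigma$ is a cylinder event that specifies $k$ bonds, its probability is a polynomial in $p$. For complex $z$ with $|z-p_0|\le\mu\min(p_0,1-p_0)$,
\begin{equation}\label{cyl}
|\PP_z(\sigma)|\le e^{\mu k}\,\PP_{p_0}(\sigma).
\end{equation}
This comparison goes back to Kesten \cite{Kesten}. For a finite set $S$ of sites, delete $S$ from $G$, and let $Y(S)$ be the total size of the finite open clusters of the remaining graph that contain a neighbor of $S$.

\begin{lemma}\label{Lsurg}
Let $J\subset(p_c,1)$ be compact. There is $\lambda>0$ such that $\EE_pe^{\lambda Y(S)}\le C^k$ whenever $p\in J$ and $S$ lies in a connected set of $k$ sites.
\end{lemma}

\begin{proof}
By (K3), Eq.~(\ref{cyl}) and compactness, there is $\lambda>0$ with $\EE_p[e^{\lambda|K|};|K|<\infty]\le C$ on $J$. If $S\subset S'$, then $Y(S)\le Y(S')+|S'|$, so we may assume that $S$ is itself connected, with $k$ sites.

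The variable $Y(S)$ does not depend on the bonds touching $S$. Given all other bonds, ask that a bond touching $S$ be open exactly when its other end is in $S$ or in a cluster counted by $Y(S)$. This has conditional probability at least $c^{\Delta k}$. When it happens, $S$ lies in a finite cluster of size $k+Y(S)$. Hence $c^{\Delta k}\,\EE_pe^{\lambda Y(S)}\le C$.
\end{proof}

A similar modification of boundary bonds appears in Pete's appendix to Ref.~\cite{CPP}.

\section{Results}

Let $\cC_\infty$ be the event that one open cluster of $G$ contains an infinite self-avoiding path lying in $\Sigma_1$ and another lying in $\Sigma_3$. Put $R(p)=\PP_p(\cC_\infty)$, and define $\cC^*_\infty$ and $R^*$ in the same way for $G^*$, $\Sigma_2$ and $\Sigma_4$. Let $s(p)=\min(|p-p_c|,|p-p_u|)$.

\begin{theorem}\label{T1}
On every hyperbolic lattice $\{n,m\}$, for all $p\in[0,1]$,
\begin{equation}\label{main}
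|R_l(p)-R(p)|\le Cl^{-2}e^{-cs(p)l}.
\end{equation}
The function $R$ is continuously differentiable, and $R_l'\to R'$ uniformly on $[0,1]$. We have $R=0$ on $[0,p_c]$ and $R=1$ on $[p_u,1]$. On $(p_c,p_u)$, $R$ is real-analytic and $R'>0$. On each compact subinterval of $(p_c,p_u)$, every derivative of $R_l-R$ is exponentially small in $l$.
\end{theorem}

\begin{theorem}\label{T2}
There is $\delta>0$ such that, for $0\le\eps\le\delta$,
\begin{equation}\label{above}
R_l(p)\asymp(\eps+1/l)^2,\qquad R_l'(p)\asymp\eps+1/l,
\end{equation}
and, for $-\delta\le\eps\le0$,
\begin{equation}\label{below}
cl^{-2}e^{-C|\eps|l}\le R_l(p)\le Cl^{-2}e^{-c|\eps|l}.
\end{equation}
The same estimates hold for $1-R_l$ and $R_l'$ with $\eps$ replaced by $p_u-p$. In particular, inside the intermediate region,
\begin{equation}\label{quad}
R(p)\asymp(p-p_c)^2,\qquad 1-R(p)\asymp(p_u-p)^2 .
\end{equation}
\end{theorem}

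We treat the intermediate region first, then the thresholds, and assemble the two theorems in Sec.~\ref{Sfinish}.

\subsection{Convergence in the intermediate region}

\begin{proposition}\label{Pconv}
Uniformly on each compact $J\subset(p_c,p_u)$, $|R_l-R|\le Ce^{-cl}$. Moreover, $R(p)+R^*(1-p)=1$ on $(p_c,p_u)$.
\end{proposition}

\begin{proof}
We first show that a finite crossing nearly always extends to an infinite one. Let $r=\kappa l$ with $\kappa\le a/4$, and let $S=X_1\cap B(r)$. Suppose that $\cC_l$ occurs and $\cF_r$ does not. The open cluster of $\gamma$ meets both $X_1$ and $X_3$, so it meets them only within $B(r)$. In particular $x\in S$.

By (a), $\gamma_1$ with $x$ removed is a path in $V_1$ of at least $al/2h$ sites. Its open cluster in $G\setminus S$ avoids $X_1$, so it lies in $V_1$ by (b). If this cluster is finite, then $Y(S)\ge al/2h$. By (d) and Lemma~\ref{Lsurg}, that has probability at most $C^{\kappa l+1}e^{-\lambda al/2h}$, which is exponentially small for small $\kappa$. The same applies to $\gamma_3$. If both clusters are infinite, then $\cC_\infty$ occurs. With Eq.~(\ref{far}) we obtain
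\begin{equation}\label{extend}
\PP_p(\cC_l\setminus\cC_\infty)\le Ce^{-cl}.
\end{equation}

By (K1), $1-p$ is in the intermediate region of $G^*$, so the dual version of Eq.~(\ref{extend}) holds too. The events $\cC_\infty$ and $\cC_\infty^*$ are disjoint. Otherwise a large disk would contain an open curve joining its arcs in $\Sigma_1$ and $\Sigma_3$, and a dual open curve joining its arcs in $\Sigma_2$ and $\Sigma_4$, and these would have to meet. Therefore $\cC_\infty\setminus\cC_l\subset\cC_l^*\setminus\cC_\infty^*$, which gives the first claim. The second follows from Eq.~(\ref{dual}).
\end{proof}

\subsection{Analyticity}

The degree of the polynomial $R_l$ is bounded only by the number of bonds, which is exponential in $l$. We show that near the intermediate region it grows like a polynomial of degree $O(l)$. Inclusion--exclusion is also the basis of the analyticity proofs in Ref.~\cite{GP}. Here we can afford to lose a factor $C^l$ in it.

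\begin{proposition}\label{Pcomplex}
Each $p_0\in(p_c,p_u)$ is the center of a complex disk, independent of $l$, on which $|R_l(z)|\le C^l$.
\end{proposition}

\begin{proof}
For $j=1,3$, let $E_j$ be the set of bonds of $H$ with both ends in $V_j$. For $j=2,4$, let $E_j$ be the set of bonds whose duals are in $H^*$ and have both ends in $V_j$. These four sets lie in the interiors of different sectors, so they are disjoint. The remaining bonds of $H$ form a set $E_0$. They are within $4h$ of the rays, so $|E_0|\le Cl$.

Consider the graph with sites $H\cap V_1$ and bonds $E_1$. Let $W_1$ be the set of its sites that have a neighbor in $X_1$, so that $|W_1|\le Cl$. Call an open cluster of this graph \emph{dead} if it contains no site of $I_1$. Let $\cK_1$ be the family of the site sets of the dead clusters that meet $W_1$. Define $\cK_3$ likewise, and define $\cK_2$ and $\cK_4$ using dual clusters.

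Fix all bonds outside $E_1$. They touch $H\cap V_1$ only at $W_1$. The family $\cK_1$ tells us which sites of $W_1$ are joined to $I_1$ through $E_1$, and how the others are joined to each other. So $\cC_l$ depends on the bonds of $E_1$ only through $\cK_1$, and similarly for $E_3$. In the same way $\cC_l^*$, and hence its complement $\cC_l$, depends on $E_2$ and $E_4$ only through $\cK_2$ and $\cK_4$.

By changing one $E_j$ at a time, we see that $\cC_l$ is determined by the bonds of $E_0$ and by $\cK_1,\dots,\cK_4$. These five objects are independent, so $R_l$ is a sum of products of their probabilities. This is an identity of polynomials, and it gives
\begin{equation}\label{product}
|R_l(z)|\le(|z|+|1-z|)^{|E_0|}\prod_{j=1}^4\sum_\xi|\PP_z(\cK_j=\xi)|.
\end{equation}

It remains to bound the sum for $j=1$, the others being the same. For $U\subset W_1$, the event that all sites of $U$ lie in dead clusters is a disjoint union of cylinder events $\sigma$, each specifying the bonds of $E_1$ that touch those clusters. Let $U_\xi$ be the part of $W_1$ covered by $\xi$. The event $\cK_1=\xi$ says that the members of $\xi$ are clusters and that no other site of $W_1$ is in a dead cluster. Hence
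\begin{equation}
\PP_z(\cK_1=\xi)=\!\!\sum_{U_\xi\subset U\subset W_1}\!\!(-1)^{|U\setminus U_\xi|}\sum_\sigma\PP_z(\sigma),
\end{equation}
where $\sigma$ runs over the cylinders for $U$ in which the members of $\xi$ are clusters. Given $U$ and $\sigma$, the family $\xi$ is determined by $U_\xi$, so each pair $(U,\sigma)$ occurs for at most $2^{|W_1|}$ families.

Put $S=X_1\cap B(bl)$. By (a)--(c), a dead cluster that meets $W_1$ is a finite open cluster of $G\setminus S$ containing a neighbor of $S$. Thus, on $\sigma$, the number of bonds specified is at most $\Delta Y(S)$. The cylinders for a given $U$ are disjoint, so Eq.~(\ref{cyl}) gives
\begin{equation}
\sum_\xi|\PP_z(\cK_1=\xi)|\le4^{|W_1|}\,\EE_{p_0}e^{\mu\Delta Y(S)} .
\end{equation}
For $\mu\le\lambda/\Delta$ this is at most $C^l$, by Lemma~\ref{Lsurg}.
\end{proof}

Now let $g_l=R_{l+1}-R_l$, and shrink the disk so that its closed real diameter lies in $(p_c,p_u)$. Then $|g_l|\le C^l$ on the disk, and $|g_l|\le Ce^{-cl}$ on the diameter by Proposition~\ref{Pconv}. The two-constants theorem \cite{Ransford}, applied in each half-disk, gives
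\begin{equation}
\log|g_l(z)|\le-cl\,w(z)+Cl\,[1-w(z)]+C ,
\end{equation}
where $w(z)$ is the harmonic measure of the diameter seen from $z$.

Since $w(z)\to1$ as $z\to p_0$, we have $|g_l|\le Ce^{-cl/2}$ on a smaller disk that does not depend on $l$. So $R_l$ converges there, exponentially fast, to a holomorphic extension of $R$. This proves that $R$ is analytic on $(p_c,p_u)$. Cauchy's estimates give the exponential convergence of each derivative.

\subsection{Crossing probability near the thresholds}\label{Ssize}

Let $|\eps|\le\delta$ and $\pi(r)=\PP_p(\rad K\ge r)$, with $\pi(r)=1$ for $r\le0$. By (K4), for $r\ge1$, we have $\pi(r)\asymp\eps+1/r$ when $\eps\ge0$, while $\pi(r)$ obeys the bounds (\ref{radius}) when $\eps\le0$.

Call a site \emph{near} if it lies in $B(al/2)$. For near $x$ and $y$, (a) gives $\alpha_x,\beta_y\le\pi(al/2)$. Equations~(\ref{cut}) and (\ref{far}) therefore give
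\begin{equation}\label{upper}
R_l\le C\pi(al/2)^2+Ce^{-cl}.
\end{equation}

For the lower bound we must keep an arm inside a sector. Let $\nu$ be half the decay rate in (K2) at $p_c+\delta$. By (d), a site $u\in V_1$ far enough along the bisector of $\Sigma_1$, but with $|u|\le C$, satisfies
\begin{equation}\label{deep}
\sum_{w\in X_1}\tau(u,w)\,e^{\nu d(u,w)}\le\frac1{2\Delta}.
\end{equation}
Decrease $\delta$ so that $\pi(r)\ge cr^{-1}e^{-\nu r/2}$ for $r\ge1$. Put $r_0=2bl$, and let $r$ maximize the upper semicontinuous function $e^{\nu t}\pi(t)$ over $t\le4r_0$. This function is at most $e^{\nu r_0}$ for $t\le r_0$, and at least $cr_0^{-1}e^{2\nu r_0}$ at $t=4r_0$. Hence $r_0\le r\le4r_0$, and $\pi(r-t)\le e^{\nu t}\pi(r)$ for all $t\ge0$.

Suppose that $u$ is connected to distance $r$, but not within $V_1$. Cut the path at its first site $w\in X_1$. By the BK inequality and Eq.~(\ref{deep}), this event has probability at most
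\begin{equation}
\sum_{w\in X_1}\tau(u,w)\,\pi\bigl(r-d(u,w)\bigr)\le\tfrac12\pi(r).
\end{equation}
So $u$ is connected to distance $r$ within $V_1$ with probability at least $\pi(8bl)/2$. Such a path leaves $B(bl)$, and by (c) it reaches $I_1$ before it leaves $H$.

The same holds for a site $u'\in V_3$ and $I_3$. The sites $u$ and $u'$ are joined by a path of $H$ of bounded length, so the Harris inequality gives
\begin{equation}\label{lower}
R_l\ge c\,\pi(8bl)^2,\quad \PP_p(u\con I_3\text{ in }H)\ge c\,\pi(8bl).
\end{equation}
Equations~(\ref{upper}) and (\ref{lower}) prove Eq.~(\ref{below}) and the first part of Eq.~(\ref{above}).

\subsection{Slope near the thresholds}\label{Sslope}

\emph{Lower bound.} Let $0\le\eps\le\delta$. We adapt the argument of Duminil-Copin and Tassion \cite{DCT}. Let $\cS$ be the set of sites of $H$ that are not connected to $I_1$ in $H$. The event $\cS=S$ is independent of the bonds inside $S$, and $\cC_l$ fails exactly when $I_3\subset\cS$. In that case a bond $vw$ of $H$ with $v\in\cS$ and $w\notin\cS$ is closed, and it is pivotal if $v\con I_3$ in $\cS$. Russo's formula and the Harris inequality give
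\begin{multline}\label{russo}
(1-p)R_l'\ge\sum_{S\supset I_3\cup\{u\}}\PP_p(\cS=S)\,\PP_p(u\con I_3\text{ in }S)\\
\times\sum_{vw:\,v\in S,\,w\notin S}\PP_p(u\con v\text{ in }S),
\end{multline}
where all bonds and paths are in $H$.

Apply Eq.~(\ref{DCT}) to $U=S\cap V_1$. This set avoids $I_1$, so by (c) all its bonds are in $H$. The bonds from $U$ to $X_1$ contribute at most $\Delta\sum_{w\in X_1}\tau(u,w)\le1/2$. The other bonds leaving $U$ also leave $S$. So the last sum in Eq.~(\ref{russo}) is at least $1/2$, and
\begin{align}
R_l'&\ge\tfrac12\,\PP_p(u\con I_3\text{ in }H,\ \cC_l\text{ fails})\nonumber\\
&\ge c(\eps+1/l)-C(\eps+1/l)^2 ,
\end{align}
by Eqs.~(\ref{upper}) and (\ref{lower}). For small $\delta$ and large $l$, this is the lower bound on $R_l'$ in Eq.~(\ref{above}).

\emph{Upper bound for $\eps\le1/l$.} Let $q(p)$ be the probability that two given sets are connected in a given subgraph of $H$. All open pivotal bonds lie on a shortest open connecting path. Since $H$ has at most $Ce^{bl}$ sites, (K5) shows that paths of more than $Cl$ bonds contribute at most $e^{-l}$ to the expected length of that path. Hence, for $p\le p_c+\delta$,
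\begin{equation}\label{crude}
p\,q'(p)\le Cl\,q(p)+e^{-l}.
\end{equation}
For $\eps\le1/l$ we have $R_l\le Cl^{-2}$, so $R_l'\le C/l$ as long as $p$ is bounded away from zero.

For small $p$ we count paths instead. There are at most $Ce^{bl}\Delta^k$ self-avoiding paths of $k$ bonds from $I_1$ to $I_3$, and none unless $k\ge cl$. Each contributes at most $kp^{k-1}$ to $R_l'$, so $R_l'\le Ce^{-l}$ when $p$ is below a small constant. Thus
\begin{equation}\label{subslope}
R_l'(p)\le C/l\qquad(0\le p\le p_c+1/l).
\end{equation}

\emph{Upper bound for $1/l\le\eps\le\delta$.} For $x\in X_1$, let $K_x$ be the open cluster of $x$ in the subgraph of $G$ induced on $V_1\cup\{x\}$. We first transfer (K4) to this cluster.

\begin{lemma}\label{Lsector}
For $0<\eps\le\delta$, $x\in X_1$ and $k\ge\eps^{-2}$,
\begin{gather}
\PP_p(k/\Delta\le|K_x|<\infty)\le C\eps\,e^{-c\eps^2k},\label{secvol}\\
\PP_p(al/2\le\rad K_x<\infty)\le Cl^{-1}e^{-c\eps l}.\label{secrad}
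\end{gather}
\end{lemma}

\begin{proof}
Let $Z$ be the number of bonds from $K_x$ to sites outside $V_1\cup\{x\}$. Their inner ends are within $4h$ of the rays. By (d), if $Z\ge t$ then one of these ends is at distance at least $ct-C$ from $x$. So (K2) and (d) give $\PP_p(Z\ge t)\le Ce^{-ct}$.

Condition on a finite value of $K_x$. The full cluster $K$ of $x$ is finite if no outer end of these $Z$ bonds is connected to infinity in $G\setminus K_x$. By the Harris inequality, this has conditional probability at least $(1-\theta)^Z\ge e^{-C\eps Z}$. Since $K_x\subset K$,
\begin{multline}
\PP_p(k/\Delta\le|K_x|<\infty)\\
\le Ce^{-ct}+e^{C\eps t}\,\PP_p(k/\Delta\le|K|<\infty),
\end{multline}
and the same holds with radii in place of sizes.

Take $t=\kappa\eps k$ with $\kappa$ small. By Eq.~(\ref{vol}), the second term obeys Eq.~(\ref{secvol}). So does the first, because $\eps k\ge(\eps^{-1}+\eps^2k)/2$. For Eq.~(\ref{secrad}), take $t=\kappa l$ and use Eq.~(\ref{radius}).
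\end{proof}

\begin{lemma}\label{Larm}
For $1/l\le\eps\le\delta$ and near $x\in X_1$, we have $\alpha_x'(p)\le C$.
\end{lemma}

\begin{proof}
We express the derivative through an exploration martingale, as in Refs.~\cite{AKN,HH}. Explore $K_x$ one bond at a time, and stop when $I_1$ is reached or the cluster is exhausted. By (a) and (c), only bonds of $H$ are examined. So the number $T$ of steps is bounded, and $\cA_x$ is the event that $I_1$ is reached.

Let $M_k$ be the number of open bonds found in the first $\min(k,T)$ steps, minus $p\min(k,T)$. This is a martingale. Differentiating the probability of each outcome of the exploration gives
\begin{equation}
p(1-p)\,\alpha_x'=\EE_p[M_T;\cA_x].
\end{equation}
If $T>k$, then $|K_x|\ge k/\Delta$. Hence (K4) gives $\PP_p(T>k)\le C(\eps+k^{-1/2})$ for $k\ge1$.

Put $k_j=2^j\lceil\eps^{-2}\rceil$. Then $\EE_pM_{k_0}^2\le\EE_p\min(T,k_0)\le C/\eps$. Also $\alpha_x\le\pi(al/2)\le C\eps$. By the Cauchy--Schwarz inequality, $|\EE_p[M_{k_0};\cA_x]|\le C$.

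The increment $Q_j=M_{k_{j+1}}-M_{k_j}$ has mean zero, vanishes unless $T>k_j$, and satisfies $\EE_pQ_j^2\le C\eps k_j$. When $\cA_x$ fails, $K_x$ is finite. Using Eq.~(\ref{secvol}), we get
\begin{align}
|\EE_p[Q_j;\cA_x]|&=|\EE_p[Q_j;\,T>k_j,\ \cA_x\text{ fails}]|\nonumber\\
&\le C\bigl(\eps k_j\cdot\eps\,e^{-c2^j}\bigr)^{1/2}.
\end{align}
Since $\eps^2k_j\le2^{j+1}$, the sum over $j\ge0$ is bounded.
\end{proof}

By Russo's formula, $pR_l'$ is the expected number of open pivotal bonds for $\cC_l$, and all of them lie on $\gamma$. One that lies on $\gamma_1$ is also pivotal for $\cA_x$. That fact is certified by $\gamma_1$ together with the closed bonds of $H$, a set disjoint from $\gamma_2$ and $\gamma_3$. By Reimer's inequality, such bonds contribute at most $\sum_{x,y}p\alpha_x'\tau(x,y)\beta_y$. The bonds on $\gamma_3$ are treated in the same way.

The piece $\gamma_2$ is a shortest open path of $H$ between $x$ and $y$, and it has at least $d(x,y)/h$ bonds. The event that it has at least $k$ bonds is certified by $\gamma_2$ and the closed bonds. By Reimer's inequality and (K5), its contribution for given $x,y$ is at most
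\[
\alpha_x\beta_y\sum_{k\ge1}Ce^{-c\max(k,\,d(x,y)/h)}.
\]
Altogether,
\begin{equation}
R_l'\le C\sum_{x,y}e^{-cd(x,y)}\bigl(\alpha_x'\beta_y+\alpha_x\beta_y'+\alpha_x\beta_y\bigr).
\end{equation}
For near $x$ and $y$, the bracket is at most $C\eps$ by Lemma~\ref{Larm}. For the other pairs it is at most $Cl$ by Eq.~(\ref{crude}). Equation~(\ref{far}) now gives $R_l'\le C\eps+Cle^{-cl}\le C\eps$. This completes the proof of Eq.~(\ref{above}).

\subsection{Finite-size error and end of the proofs}\label{Sfinish}

Let $1/l\le\eps\le\delta$. If $\cC_l$ occurs but $\cC_\infty$ does not, then $K_x$ or its analog at $y$ is finite. The event that $\cA_x$ occurs with $K_x$ finite is certified by $\gamma_1$ and closed bonds. For near $x$, its probability is bounded by Eq.~(\ref{secrad}). We apply Reimer's inequality as above, first requiring $K_x\subset B(r)$ and then letting $r\to\infty$. This gives
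\begin{align}
\PP_p(\cC_l\setminus\cC_\infty)&\le C\eps\,l^{-1}e^{-c\eps l}+Ce^{-cl}\nonumber\\
&\le Cl^{-2}e^{-c\eps l/2}.\label{err1}
\end{align}

Conversely, suppose that $\cC_\infty$ occurs and $\cF_{al/2}$ does not. The crossing cluster meets both $X_1$ and $X_3$ by (b), and so it meets them only at near sites. Its infinite path in $\Sigma_1$ therefore stays in $V_1$ from some point on. Hence $K_x$ is infinite for some near $x\in X_1$ in the cluster, and $\cA_x$ occurs by (a) and (c). Likewise $\cB_y$ occurs for some near $y\in X_3$ in the cluster.

If $\cC_l$ fails, then $x$ and $y$ are connected in $G$ but not in $H$. Every open path between them then leaves $B(al)$, and has at least $al/2h$ bonds. There are at most $Cl^2$ such pairs, so (K5) and Eq.~(\ref{far}) give
\begin{equation}\label{err2}
\PP_p(\cC_\infty\setminus\cC_l)\le Ce^{-cl}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T2}]
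Equations~(\ref{above}) and (\ref{below}) were proved in Secs.~\ref{Ssize} and \ref{Sslope}. Their dual versions, with Eq.~(\ref{dual}) and (K1), give the statements at $p_u$. Letting $l\to\infty$ and using Proposition~\ref{Pconv} gives Eq.~(\ref{quad}) near the thresholds, and monotonicity extends it to the whole intermediate region.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
There are no infinite clusters for $p\le p_c$, so $R=0$ there. Equation~(\ref{quad}) and monotonicity give $R=1$ for $p\ge p_u$.

For $p\le p_c$, the bound (\ref{main}) follows from Eq.~(\ref{below}) and monotonicity. For $0<\eps\le1/l$, both $R_l$ and $R$ are at most $Cl^{-2}$. For $1/l\le\eps\le\delta$ we use Eqs.~(\ref{err1}) and (\ref{err2}). Duality covers $p\ge p_u-\delta$, and Proposition~\ref{Pconv} covers the remaining interval.

Analyticity and the convergence of derivatives on compact subintervals were proved after Proposition~\ref{Pcomplex}. Outside $[p_c+t,p_u-t]$, with $0<t\le\delta$, Eqs.~(\ref{above}) and (\ref{subslope}) and their duals give $0\le R_l'\le C(t+1/l)$. So $R_l'$ is uniformly Cauchy on $[0,1]$. Hence $R$ is continuously differentiable and $R_l'\to R'$ uniformly.

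Finally, every increasing event obeys $p(1-p)R_l'\ge R_l(1-R_l)$ \cite{Grimmett}. Since $0<R<1$ on $(p_c,p_u)$ by Eq.~(\ref{quad}), passing to the limit gives $R'>0$ there.
\end{proof}

\section{Conclusions}

The two theorems have the following consequences for the questions raised in Ref.~\cite{GZ}.

(i) The limiting crossing curve exists on every regular hyperbolic lattice, including $\{7,3\}$ and $\{5,5\}$, and it is analytic between the thresholds. Its contact with zero and one is tangential, as the simulations suggested, and the exponent is 2. The first derivative of $R$ is continuous at $p_c$ and $p_u$, and by Eq.~(\ref{quad}) the second derivative does not exist there.

(ii) The maximum slope converges to a finite limit. It is at least 1, while the slope is small near and outside the thresholds, so for large $l$ the maximum is attained in a fixed compact part of $(p_c,p_u)$. The convergence is therefore exponential in $l$, so the error is at most an inverse power of the number of sites $N$. The same holds for the duality point $p^*(l)$, where $R_l=1/2$, because $R'>0$. This agrees in form with the empirical corrections $N^{-0.7}$ and $N^{-1}$ of Ref.~\cite{GZ}, although we do not determine the powers.

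(iii) The tangent construction of Ref.~\cite{GZ} gives true bounds when it is applied to the limiting curve. If $R'$ is largest at $p_0$, then integrating $R'\le R'(p_0)$ gives
\begin{equation}
p_c<p_0-\frac{R(p_0)}{R'(p_0)},\qquad p_u>p_0+\frac{1-R(p_0)}{R'(p_0)}.
\end{equation}
The inequalities are strict because $R'$ vanishes at both thresholds.

(iv) In Ref.~\cite{GZ} the lower threshold was estimated from the solution $p(l,\zeta)$ of $R_l(p)=\zeta$, with $\zeta=10^{-5}$, extrapolated linearly in $1/l$. Inverting Eqs.~(\ref{above}) and (\ref{below}) gives two regimes:
\begin{align}
p_c-p(l,\zeta)&\asymp\frac1l\log\frac1{\zeta l^2},& e^{-cl}&\le\zeta\le cl^{-2},\\
p(l,\zeta)-p_c&\asymp\sqrt\zeta,& Cl^{-2}&\le\zeta\le c .
\end{align}
Thus the $1/l$ law holds up to a logarithm in the first regime, but the limit $l\to\infty$ at fixed $\zeta$ exceeds $p_c$ by an amount of order $\sqrt\zeta$. The choice $\zeta=l^{-2}$ removes this bias and gives $|p(l,\zeta)-p_c|\le C/l$. The estimates $0.551$ for $\{7,3\}$ and $0.263$ for $\{5,5\}$ in Ref.~\cite{GZ} do lie above the later values $0.5305$ and $0.2542$ of Ref.~\cite{MM}. Our constants are not explicit, so we cannot say how much of the difference this effect explains.

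(v) On a self-dual lattice $\{m,m\}$, place $o$ at the midpoint of a bond and take four equal sectors. Rotation by $\pi/2$ about $o$ maps $G$ to $G^*$ and each sector to the next, so $R^*=R$. Proposition~\ref{Pconv} and (K1) then give
\begin{equation}
R(p)+R(1-p)=1,
\end{equation}
and the limiting duality point is exactly $1/2$. This supports the view of Ref.~\cite{GZ} that the value $0.506$ found on $\{5,5\}$ is due to centering the system on a face.

(vi) The finite-size corrections are governed by one length, $1/s(p)$, measured in levels. The critical window has width $1/l$, of order $1/\log N$. By Eqs.~(\ref{main}) and (\ref{above}), the largest error $\sup_p|R_l-R|$ is of exact order $l^{-2}$.

(vii) Several questions remain. We have not shown that $R$ has only one inflection point, or that $R(p)/(p-p_c)^2$ has a limit at $p_c$, and we give no new numerical values of the thresholds. The enhanced binary tree and its dual, also simulated in Ref.~\cite{GZ}, are not covered, because they are not vertex-transitive and the results (K1)--(K6) do not apply to them as stated.

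\end{document}
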